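\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newtheorem{pro}{Proposition}[section]
\newtheorem{thm}[pro]{Theorem}
\newtheorem{lem}[pro]{Lemma}

\def\a{\alpha}
\def\b{\beta}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\wt{\widetilde}

\begin{document}

\title[Virtually Haken surgeries via elliptic functions]{Virtually Haken surgeries on punctured torus bundles via elliptic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Masters, according to which most Dehn
fillings of a once-punctured torus bundle are virtually Haken if the monodromy
lies in one of two finite-index subgroups of the mapping class group. We regard
the bundle as a loop of lattices in $\C$. An elliptic function then maps a
finite-index subgroup of the fundamental group of the filling to a triangle
group or to $\Z/2*\Z/2*\Z/2$. This shows, moreover, that the fundamental
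group is large.
\end{abstract}

\maketitle

\section{Introduction}

An irreducible, orientable, closed 3-manifold is called \textit{Haken} when it
contains a two-sided incompressible surface of positive genus, and a manifold
with a finite Haken cover is called \textit{virtually Haken}. A group is
\textit{large} when some subgroup of finite index maps onto a non-abelian free
group. If $\partial M$ is a torus and $\a$ is a slope on it, we write $M(\a)$
for the Dehn filling along $\a$. The geometric intersection number of two slopes
is $I(\a,\b)$.

Throughout, $F$ is a compact orientable surface of genus one with one boundary
component, and $M$ is an orientable $F$-bundle over $S^1$ with monodromy $f$.
Take two simple closed curves $x,y\subset F$ which cross once. They give a basis
of $H_1(F)=\Z^2$, on which $f$ acts by a matrix $f_*\in SL_2(\Z)$. Write
$D_x,D_y$ for the Dehn twists about these curves, and $H_i$ for the group of
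mapping classes $f$ with $f_*\in\langle D_{x*},D_{y*}^i\rangle$.

Baker \cite{B1,B2} constructed covers with positive first Betti number for many
fillings of such bundles, and Masters extended his construction in \cite{M1}.
Our subject is the main theorem of Masters' later paper \cite{M2}.

\begin{thm}[Masters]\label{main}
If $f\in H_i$, with $i=3$ or $4$, then there exist an integer $N$ and slopes
$\b^1,\b^2$ on $\partial M$ such that every filling $M(\a)$ with
$I(\a,\b^1)>N$ and $I(\a,\b^2)>1$ is virtually Haken.
\end{thm}

In \cite{M2} the bundle is also assumed to be atoroidal, but we shall not need
this. We deduce Theorem \ref{main} from the following result.

\begin{thm}\label{large}
Suppose that $\chi:H_1(F)\to\Z/k$ is an epimorphism with $\chi\circ f_*=\chi$.

a. If $k=4$ or $6$, there are slopes $\b^1,\b^2$ such that $\pi_1M(\a)$ is large
whenever $I(\a,\b^1)>4$ and $I(\a,\b^2)>1$.

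b. If $k=3$ and $f_*$ has odd trace, there are a slope $\b$ and an integer $N$
such that $\pi_1M(\a)$ is large whenever $I(\a,\b)>N$.
\end{thm}

\noindent\textit{Remarks:}

\noindent 1. The proof in \cite{M2} follows a strategy of Cooper and Walsh
\cite{CW}. It computes the boundary slopes of a surface in a cover of $M$, and
uses Alexander polynomials to show that this surface does not become a fiber
after filling. It then appeals to hyperbolic Dehn surgery and to the methods of
Cooper and Long \cite{CL}. Today the theorem for hyperbolic $M$ also follows from
hyperbolic Dehn surgery and Agol's solution of the virtual Haken conjecture
\cite{A}. We use none of these tools.

\smallskip
\noindent 2. For $f\in H_4$, Theorem \ref{main} already follows from
\cite[Theorem 1.3]{M1}. The triangle groups in our proof of Theorem
\ref{large}a appear there, for monodromies in $\langle D_x,D_y^4\rangle$ and in
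the infinite-index subgroup $\langle D_x,D_y^6\rangle$. They arise from a
cut-and-paste construction of covers, which we replace by a single function.
This function is available for every monodromy preserving $\chi$, and so it
also handles the elements of $H_3$ of even trace.

\smallskip
\noindent 3. Our slopes are given by explicit winding numbers. For $H_3$ they
need not be the slopes chosen in \cite{M2}, and we do not revisit the examples
and computer calculations of that paper.

\medskip
\noindent\textit{IDEA OF PROOF}

As in \cite{B1,M1,M2}, we pass to the $k$-fold cover defined by $\chi$. We view
each fiber of this cover as an elliptic curve, punctured along a cyclic group of
order $k$. (For the use of loops of lattices and winding numbers of modular forms
in topology, see Ghys \cite{G}.) If $k=4$ or $6$, an elliptic function of degree
two has the punctures as the exact preimage of $\{1,-1,\infty\}$. So the cover
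maps to a thrice-punctured sphere, and the filling relations become the relations
of a triangle group.

If $k=3$ and the trace is odd, the Weierstrass function makes the cover a double
cover of $\C^*\times S^1$, branched over a knot. The differential equation of
$\wp$ gives the homology class of this knot. It shows that there is a cyclic
cover of degree $I(\a,\b)$ to which both the knot and the filling curves lift.
When the degree is high, this cover has room for three disjoint Seifert surfaces,
and these give a map to $\Z/2*\Z/2*\Z/2$.

\medskip
\noindent\textit{PLAN OF PAPER}

Section 2 describes the bundle and its filling curves in terms of lattices.
Section 3 contains a lemma on branched covers. Both theorems are proved in
Section 4. Section 5, which the proofs do not use, computes the slope of Theorem
\ref{large}b from a word for the monodromy.

\section{Lattices and framings}

Let $\chi$ be as in Theorem \ref{large}, choose $v\in\Z^2$ with $\chi(v)=1$, and
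identify $\R^2$ with $\C$. Since $GL_2^+(\R)$ is connected, it contains a smooth
path $g_s$, $s\in\R$, with $g_{s+1}=g_sf_*$. Put
\[
L_s=g_s(\Z^2),\qquad \Lambda_s=g_s(\ker\chi),\qquad P_s=g_s(v).
\]
The group $L_s/\Lambda_s$ is cyclic of order $k$, generated by $P_s$. Since
$\chi\circ f_*=\chi$, the lattices $L_s$ and $\Lambda_s$, and the point
$P_s \bmod\Lambda_s$, depend only on $s\in S^1=\R/\Z$.

An $F$-bundle is determined by the action of its monodromy on $H_1(F)$. So we may
identify $M$ with the union over $s\in S^1$ of the tori $\C/L_s$, each with a
small disk $|z|<\epsilon$ removed. The manifold
\[
X=\{(z,s):\ s\in S^1,\ z\in(\C-L_s)/\Lambda_s\}
\]
is then a $k$-fold cover of a copy of the interior of $M$. Its fiber is
$\C/\Lambda_s$, punctured at the points $jP_s$, $j\in\Z/k$.

We frame $\partial M$ so that the slope $\a=(p,q)$ is the loop
$(\epsilon e^{2\pi iq\theta},p\theta)$, $0\le\theta\le1$. It lifts to the $k$
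closed loops
\[
\a_j(\theta)=(jP_{p\theta}+\epsilon e^{2\pi iq\theta},\ p\theta)
\]
in $X$. Therefore
\[
G_\a=\pi_1X/\langle\langle\a_0,\dots,\a_{k-1}\rangle\rangle
\]
is a subgroup of index $k$ in $\pi_1M(\a)$, and it is enough to prove that
$G_\a$ is large. We may take $\epsilon$ as small as we please.

Let $w(c)$ denote the winding number of a loop $c:S^1\to\C^*$. Suppose that a
function $h$ on $X$ satisfies $h(jP_s+z,s)\sim c(s)z^r$ as $z\to0$, uniformly in
$s$. Then, for small $\epsilon$,
\begin{equation}\label{wind}
w(h\circ\a_j)=p\,w(c)+rq.
\end{equation}

From now on we usually omit $s$, and $\wp$ is the Weierstrass function of
$\Lambda_s$, which varies smoothly with $s$. We use only its basic properties
\cite[Chapter 7]{Ah}. It is an even elliptic function of degree two, with
$\wp(z)\sim z^{-2}$ at $0$. The zeros of $\wp'$ are the three points of order two
in $\C/\Lambda_s$. The values $e_1,e_2,e_3$ of $\wp$ at these points are
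distinct, and
\begin{equation}\label{ode}
(\wp')^2=4(\wp-e_1)(\wp-e_2)(\wp-e_3).
\end{equation}

\section{Large groups from branched covers}

Finding independent surfaces far apart in a cyclic cover is a familiar way to
prove largeness; see \cite{BP,CLR}. The next lemma is a variant of this argument,
closest to Lackenby's proof of \cite[Theorem 3.1]{L}.

\begin{lem}\label{branch}
Let $Y=\C^*\times S^1$, and let $\Phi:X\to Y$ be a double cover branched over a
knot $K$. Let $\psi:H_1(Y)\to\Z$ be an epimorphism with $\psi[K]=0$. Then there
are an integer $N$ and a compact set $C\subset Y$ with the following property.
If $n>N$, and $\gamma_1,\dots,\gamma_l$ are loops in $X-\Phi^{-1}(C)$ with each
$\psi[\Phi\gamma_j]$ divisible by $n$, then
$\pi_1X/\langle\langle\gamma_1,\dots,\gamma_l\rangle\rangle$ is large.
\end{lem}

\begin{proof}
Let $\wt Y$ be the infinite cyclic cover defined by $\psi$, and let $T$ generate
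its deck group. The knot $K$ lifts to a knot $K_0\subset\wt Y$. Since $\pi_1Y$ is
abelian, $H_1(\wt Y)$ injects into $H_1(Y)$, so the disjoint knots $K_0$ and
$TK_0$ are homologous. Hence $K_0\cup TK_0$ bounds a compact embedded surface
$S\subset\wt Y$, from which we discard any closed components. Let $C$ be the
image of $S$ in $Y$; it contains $K$. Choose $d$ so that $S\cap T^iS=\emptyset$
whenever $|i|\ge d$, and put $N=3d$.

Let $n>N$, let $Y_n=\wt Y/\langle T^n\rangle$, and let $B\subset Y_n$ be the
preimage of $K$. The surfaces $S$, $T^dS$, $T^{2d}S$ project to disjoint embedded
surfaces $S_1,S_2,S_3\subset Y_n$, whose boundaries lie in $B$. Put
\[
\Gamma=\langle\sigma_1,\sigma_2,\sigma_3\mid
\sigma_1^2=\sigma_2^2=\sigma_3^2=1\rangle .
\]
This group is large, since the words of even length form a free group of rank
two. Given a loop in $Y_n-B$ transverse to the surfaces, write down $\sigma_i$
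each time it crosses $S_i$. A generic homotopy in $Y_n-B$ changes this word only
by inserting or deleting squares $\sigma_i^2$. So we obtain a homomorphism
\[
\rho:\pi_1(Y_n-B)\to\Gamma .
\]
Every component of every $S_i$ has boundary, so the complement of
$B\cup S_1\cup S_2\cup S_3$ is connected. A meridian of $\partial S_i$, joined to
the basepoint within this complement, reads $\sigma_i$. Thus $\rho$ is onto. Any
meridian of $B$ maps to $1$ or to a conjugate of some $\sigma_i$, so $\rho$ kills
its square.

Let $X_n\to X$ be the pullback of $Y_n\to Y$. Then $X_n$ is a double cover of
$Y_n$ branched over $B$, and in particular is connected. If $B'\subset X_n$ is
the preimage of $B$, then $\pi_1(X_n-B')$ has index two in $\pi_1(Y_n-B)$, and
the meridians of $B'$ are squares of meridians of $B$. Hence $\rho$ induces a
homomorphism $\pi_1X_n\to\Gamma$, whose image has index at most two and so is
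large.

Each $\gamma_j$ lifts to closed loops in $X_n$. The images of these loops in
$Y_n$ miss $B$ and the $S_i$, so our homomorphism kills them. It therefore
factors through the quotient of $\pi_1X_n$ by all these loops, and that quotient
is a subgroup of index $n$ in
$\pi_1X/\langle\langle\gamma_1,\dots,\gamma_l\rangle\rangle$.
\end{proof}

\section{Proofs of Theorems \ref{large} and \ref{main}}

\begin{proof}[Proof of Theorem \ref{large}]
\textit{Case a: $k=4$ or $6$.}

The point $Q=(k/2)P$ has order two, so $\wp(z)-\wp(Q)$ has a double zero at $Q$
and a double pole at $0$. Its logarithmic derivative
\[
U(z)=\frac{\wp'(z)}{\wp(z)-\wp(Q)}
\]
is odd, and has simple poles at $0$ and $Q$ and no others. So $U$ has degree two.
The product $(\wp(z)-\wp(Q))(\wp(z+Q)-\wp(Q))$ has no zeros or poles, so it is a
non-zero constant, and therefore $U(z+Q)=-U(z)$. Since $2P\ne0$ in
$\C/\Lambda_s$, we have $U(P)\neq0,\infty$. Put $u=U/U(P)$. Then
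\begin{equation}\label{sym}
u(P)=1,\qquad u(-z)=u(z+Q)=-u(z).
\end{equation}
In particular $u(Q-z)=u(z)$. So the two solutions of $u=1$ are $P$ and $Q-P$.
(When $k=4$ these points coincide; then $u(P+z)$ is even in $z$, and the solution
is double.) As $u$ is odd, we have the following complete list of preimages.
\[
\begin{array}{c|ccc}
 & u=\infty & u=1 & u=-1\\ \hline
k=4 & 0,\ 2P & P\ \text{(double)} & 3P\ \text{(double)}\\
k=6 & 0,\ 3P & P,\ 2P & 4P,\ 5P
\end{array}
\]
These points are exactly the punctures. Hence $u$ defines a map
\[
u:X\to\C-\{1,-1\}.
\]
On one fiber, after finitely many points are deleted, $u$ is a double cover of
the complement of a finite set in $\C-\{1,-1\}$. So $u_*(\pi_1X)$ has index at
most two in $\pi_1(\C-\{1,-1\})$.

Let $r=2$ if $k=4$, and $r=1$ if $k=6$. There are loops $c_1,c_2:S^1\to\C^*$ with
\[
u(P+z)-1\sim c_1(s)z^r,\qquad u(z)\sim c_2(s)z^{-1}\qquad(z\to0).
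\]
Every puncture is one of $0$, $Q$, $\pm P$, $Q\pm P$. So by (\ref{sym}), the
leading terms at the other punctures differ from these only in sign, which does
not affect winding numbers. Put
\[
a=|p\,w(c_1)+rq|,\qquad b=|p\,w(c_2)-q|.
\]
By (\ref{wind}), each loop $u\circ\a_j$ either stays near $1$ or $-1$ and winds
$\pm a$ times around that point, or stays near $\infty$ and winds $\pm b$ times
around it. Thus $u$ induces a homomorphism from $G_\a$ to the triangle group
\[
\langle\delta_1,\delta_{-1},\delta_\infty\mid
\delta_1^a=\delta_{-1}^a=\delta_\infty^b=\delta_1\delta_{-1}\delta_\infty=1\rangle,
\]
with image of index at most two. Now let
\[
\b^1=(r,-w(c_1))/\gcd(r,w(c_1)),\qquad \b^2=(1,w(c_2)).
\]
Then $a\ge I(\a,\b^1)$ and $b=I(\a,\b^2)$. If $a\ge5$ and $b\ge2$, then
$2/a+1/b<1$, so the triangle group is a cocompact Fuchsian group. It contains a
closed orientable surface group of genus at least two with finite index, so it is
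large. Hence $G_\a$ is large.

\medskip
\noindent\textit{Case b: $k=3$, and $f_*$ has odd trace.}

The punctures are $0$ and $\pm P$, which are the pole and the zeros of
$\wp(z)-\wp(P)$. So
\[
\Phi(z,s)=(\wp(z)-\wp(P),\,s)
\]
is a double cover $X\to Y=\C^*\times S^1$, branched over the closed 3-braid
\[
K=\{(e_i-\wp(P),\,s):\ s\in S^1,\ i=1,2,3\}.
\]
The determinant of $f_*-Id$ on the lattice $\ker\chi$ is
$2-\operatorname{tr}f_*$, which is odd. So the monodromy fixes no point of order
two in $\C/\Lambda_s$. It must permute these three points cyclically, and
therefore $K$ is a knot.

Identify $H_1(Y)$ with $\Z^2$ by means of the winding numbers in the two factors,
and let $m=w(\wp'(P))$. By (\ref{ode}),
\[
\prod_{i=1}^3(e_i-\wp(P))=-\tfrac14\wp'(P)^2,
\]
and so $[K]=(2m,3)$. Next, $\wp(\pm P+z)-\wp(P)\sim\pm\wp'(P)z$ and
$\wp(z)-\wp(P)\sim z^{-2}$ as $z\to0$. So (\ref{wind}) gives
\[
[\Phi\a_1]=[\Phi\a_2]=(mp+q,\,p),\qquad[\Phi\a_0]=(-2q,\,p).
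\]
Let $e=\gcd(3,m)$, and define an epimorphism $\psi:H_1(Y)\to\Z$ by
$\psi(\xi,\eta)=(3\xi-2m\eta)/e$. Then
\[
\psi[K]=0,\qquad
\psi[\Phi\a_1]=\psi[\Phi\a_2]=\frac{mp+3q}{e},\qquad
\psi[\Phi\a_0]=-2\,\frac{mp+3q}{e}.
\]
Put $\b=(3,-m)/e$. The integer $n=I(\a,\b)=|mp+3q|/e$ divides all three values
$\psi[\Phi\a_j]$. Let $N$ and $C$ be given by Lemma \ref{branch}; they do not
depend on $\a$. For small $\epsilon$ the loops $\Phi\a_j$ miss $C$, because their
first coordinates are close to $0$ or $\infty$. So $G_\a$ is large whenever
$n>N$.
\end{proof}

To pass from large groups to Haken covers we need irreducibility, for which we
quote two standard results. By Hatcher \cite{H}, if a compact, orientable,
irreducible 3-manifold has a torus as its boundary, then only finitely many
slopes are boundary slopes of incompressible, $\partial$-incompressible surfaces.
By Meeks, Simon and Yau \cite{MSY}, every cover of an orientable irreducible
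3-manifold is irreducible.

\begin{proof}[Proof of Theorem \ref{main}]
Define $\chi:H_1(F)\to\Z/i$ by $\chi(x)=0$ and $\chi(y)=1$. The map $D_{x*}$
changes each class by a multiple of $x$, and $D_{y*}^i$ changes it by a multiple
of $iy$. Hence $\chi\circ f_*=\chi$.

If $i=4$, apply Theorem \ref{large}a. If $i=3$ and $f_*$ has odd trace, apply
Theorem \ref{large}b and take $\b^1=\b^2=\b$. If $i=3$ and $f_*$ has even trace,
then $\det(f_*-Id)$ is even, so there is also an invariant epimorphism
$H_1(F)\to\Z/2$. Together with $\chi$ it gives an invariant epimorphism to
$\Z/6$, and Theorem \ref{large}a applies again. In each case we obtain
$\b^1,\b^2$ and $N$ such that $\pi_1M(\a)$ is large whenever $I(\a,\b^1)>N$ and
$I(\a,\b^2)>1$.

The bundle $M$ is irreducible. If $M(\a)$ is reducible, then a reducing sphere
meeting the attached solid torus in as few meridian disks as possible gives an
essential planar surface in $M$ with boundary slope $\a$. By \cite{H} this
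happens for only finitely many $\a$, and we exclude them by increasing $N$. For
the remaining slopes, $M(\a)$ has a finite cover with positive first Betti
number, which is irreducible by \cite{MSY}. Such a cover contains a
non-separating, two-sided, incompressible surface, so it is Haken.
\end{proof}

\section{Computations: slopes}

The slopes in Section 4 are determined by the winding numbers of explicit
functions along the loop of lattices. We work out Case b in closed form. Choose
orientations so that $D_{x*}(y)=x+y$ and $D_{y*}(x)=x-y$, let $\chi$ be as in the
proof of Theorem \ref{main}, and take $v=y$. Write $f_*=A_1\cdots A_l$, where each
$A_j$ is $D_{x*}^{\pm1}$ or $D_{y*}^{\pm3}$. Let $g_s$ run, after smooth
reparametrization, through the segments
\[
g\cdot(Id+s(A_j-Id)),\qquad 0\le s\le1,\qquad g=A_1\cdots A_{j-1}.
\]

\begin{pro}
For this path, $m=w(\wp'(P))$ is the exponent sum of $D_{x*}$ in the word
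$A_1\cdots A_l$.
\end{pro}

\begin{proof}
Each segment gives a closed loop of pairs $(\Lambda,P\bmod\Lambda)$, so $m$ is
the sum of the winding numbers along the segments. These do not change when $g$
moves in the connected group $GL_2^+(\R)$, so we may choose $g$ freely. For the
lattice $\Z+\omega\Z$ with $\operatorname{Im}\omega>0$, we have
\cite[Section I.6]{S}
\[
\wp'(z)=(2\pi i)^3\sum_{n\in\Z}\frac{t_n(1+t_n)}{(1-t_n)^3},\qquad
t_n=e^{2\pi i(z+n\omega)}.
\]
If $A_j=D_{x*}^{\pm1}$, take $g(x)=1$ and $g(y)=\tau$. Then $P_s=\tau\pm s$ and
$\omega=3P_s$. As $\operatorname{Im}\tau\to\infty$ we get
$\wp'(P_s)\sim(2\pi i)^3e^{2\pi i(\tau\pm s)}$, so the winding number is $\pm1$.
If $A_j=D_{y*}^{\pm3}$, take $g(x)=\tau$ and $g(y)=-1/3$. Then $P_s=-1/3$ and
$\omega=\tau\pm s$. Now $\wp'(P_s)$ tends uniformly to a non-zero constant, so
the winding number is $0$.
\end{proof}

Thus, up to orientation conventions, $\b=(3,-m)/\gcd(3,m)$ is given by the same
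formula as the slope $\b_3^1$ of \cite{M2}. When the trace is odd, the second
slope of that paper is not needed. For example, $f=D_x^{-1}D_y^3$ has trace $5$
and $m=-1$, so the $(p,q)$ filling has large fundamental group as soon as
$|p-3q|$ is sufficiently large.

\end{document}
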